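\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\def\E{\mathbb E}\def\PP{\mathbb P}\def\R{\mathbb R}
\def\cF{\mathcal F}\def\cP{\mathcal P}\def\cS{\mathcal S}
\def\1{\mathbf 1}\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}\def\diag{\operatorname{diag}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{Backward stochastic Riccati equations in general filtrations and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
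\maketitle

\begin{abstract}
In this paper, we solve the matrix-valued backward stochastic Riccati equation of linear quadratic control in an arbitrary filtration, for systems driven by arbitrary locally square integrable semimartingales. The noise may run on a singular random clock and may jump at predictable times, and no martingale representation property is assumed. For non-negative costs with a non-degenerate control weight, we give a necessary and sufficient condition for solvability that allows unbounded coefficients. For indefinite costs with bounded data, we show that uniform convexity is equivalent to the existence of a bounded strict subsolution, and that it yields a maximal bounded solution. In both cases the solution provides the optimal feedback. A scalar Brownian example shows that uniform convexity does not imply uniqueness. The results are applied to systems driven by sub-diffusions.

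\medskip
\noindent{\bf Keywords}: Backward stochastic Riccati equation, linear quadratic control, random coefficients, semimartingale, optimal feedback, sub-diffusion

\medskip
\noindent{\bf AMS 2020 Subject Classification:} Primary 93E20, 60H10; Secondary 49N10, 60G48
\end{abstract}

\section{Introduction}\label{S:1}

The subject of this paper is the Riccati equation of linear quadratic (LQ) stochastic control with random coefficients. For deterministic coefficients it is an ordinary differential equation \cite{Wo}, whose solution gives the optimal cost and the optimal feedback. For random coefficients it is a backward stochastic differential equation (BSDE) with values in the symmetric matrices. Its generator is quadratic in the martingale part and contains the inverse of a matrix that depends on the unknown. Quadratic systems of BSDEs may have no solution even when the data are bounded \cite{FR}, so solvability does not follow from the general theory.

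The equation is due to Bismut \cite{B1,B2}, who did not require the filtration to be Brownian. He solved it under structural restrictions and left the general case open. Partial results were obtained by Peng \cite{P1} and by Kohlmann and Tang \cite{KT}, and the question appears in Peng's list \cite{P2} of open problems on BSDEs. Tang \cite{T1,T2} settled it for the Brownian filtration. Further noises have since been treated one at a time: a Brownian motion together with a Poisson random measure by Zhang, Dong and Meng \cite{ZDM}, and a Brownian motion together with a Markov chain by Wen, Li, Xiong and Zhang \cite{WLXZ}. For indefinite costs in the Brownian filtration, see Du \cite{Du} and Sun, Xiong and Yong \cite{SXY}. In these works the coefficients are bounded, the filtration has a martingale representation property, and all compensators are absolutely continuous in time. To our knowledge, the matrix equation has remained unsolved for general filtrations and general noise.

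Our setting is the following. The state $X$ takes values in $\R^n$ and the control $u$ in $\R^m$. With $z_t=(X_{t-},u_t)\in\R^{n+m}$, the system and the cost are
\begin{equation}\label{e:1.1}
dX_t=dY_t\,z_t,\qquad \E\Big(X_T^\top GX_T+\int_0^T z_t^\top R_tz_t\,dA_t\Big).
\end{equation}
Here $Y$ is a locally square integrable semimartingale with values in the $n\times(n+m)$ matrices, and $A$ is a predictable increasing process. The random coefficients are part of $Y$. For instance, $dY=b\,dt+\sigma\,dW$ and $A_t=t$ give the classical model. The form \eqref{e:1.1} also covers discrete time systems, diffusions with shocks at announced dates, point processes with path dependent intensities, and systems driven by sub-diffusions, whose noise may act only on a random set of times of Lebesgue measure zero.

Our results can be summarized in four points.

\begin{enumerate}
\item[1)] Suppose that the cost is non-negative with a non-degenerate control weight. The Riccati equation has a non-negative solution if and only if the optimal cost satisfies a local integrability bound. When $Y$ is continuous, this holds if and only if some linear feedback has finite expected cost. The optimal cost is then the minimal non-negative solution, and it determines the optimal feedback (Theorem \ref{T:5.2}). The coefficients need not be bounded.

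\item[2)] Suppose that the data are bounded and the cost is indefinite. The cost is uniformly convex in the control if and only if the equation has a bounded strict subsolution. The optimal cost is then the maximal bounded solution (Theorem \ref{T:5.4}). Together with 1), this gives existence and uniqueness under the classical sign conditions in every filtration (Corollary \ref{C:5.5}).

\item[3)] Maximality in 2) cannot be improved to uniqueness. Theorem \ref{T:6.1} exhibits a uniformly convex scalar problem in a Brownian filtration whose Riccati equation has two bounded solutions.

\item[4)] For sub-diffusions, we obtain the optimal feedback for random coefficients and any strictly increasing subordinator, with or without drift (Theorem \ref{T:7.1}).
\end{enumerate}

\begin{remark}\label{R:1.1}\rm
\begin{enumerate}
\item[(i)] The closest earlier works are \cite{T2,ZDM,SXY}, and we use an idea from each. Tang \cite{T2} obtains the semimartingale property of the value from dynamic programming and the inverse of a linear flow. In \cite{ZDM} the flow is inverted between jumps. The perturbation of the control weight in Proposition \ref{P:5.1} is taken from \cite{SXY}. The use of subsolutions goes back to the dissipation inequality of Willems \cite{Wi}; see \cite{Du} for random coefficients.

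\item[(ii)] In a general filtration one cannot identify the drift of the value by differentiating in time, since it may have a singular part and jumps. The optimal flow may also become singular. We first prove only a matrix inequality for the drift. This inequality forces the candidate feedback to be square integrable along each path. The optimal states then solve a linear equation driven by a semimartingale, so $(0,T]$ is covered by finitely many random intervals on which their left limits span $\R^n$. On each of these intervals the inequality must be an equality.

\item[(iii)] For the scalar problem of mean-variance hedging, general semimartingales were treated by \v{C}ern\'y and Kallsen \cite{CK} and by Jeanblanc, Mania, Santacroce and Schweizer \cite{JMSS}. There the control is not charged and uniform convexity is not assumed, so those results are not contained in ours.

\item[(iv)] The solvability theorem of \cite{SXY} includes a uniqueness assertion. By Theorem \ref{T:6.1}, uniqueness needs a further condition on the solution. Theorem \ref{T:5.4} shows that admissibility of the feedback is such a condition.
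\end{enumerate}
\end{remark}

The paper proceeds as follows. Section \ref{S:2} sets up the control problem and Section \ref{S:3} defines the Riccati equation. In Section \ref{S:4} we show that the optimal cost is a semimartingale and a subsolution. The solvability theorems are proved in Section \ref{S:5}. Section \ref{S:6} contains the example of non-uniqueness, and Section \ref{S:7} treats sub-diffusions.

\section{The model}\label{S:2}

Fix $T\in(0,\infty)$ and a filtration $\{\cF_t\}_{t\in[0,T]}$ satisfying the usual conditions. Stopping times take values in $[0,T]$. A localizing sequence is an increasing sequence of stopping times that almost surely equals $T$ from some index on. We write $\int_\tau^\sigma$ for the integral over $(\tau,\sigma]$, and $\E_\tau$ for the conditional expectation given $\cF_\tau$. The latter is applied to any $\eta$ with $\eta\ge0$ or $\E_\tau|\eta|<\infty$ a.s. The \emph{drift} of a special semimartingale is its predictable finite variation part, started from $0$. Recall that a semimartingale is special if and only if the running supremum of its jumps is locally integrable. We refer to \cite{JS,Pr} for stochastic calculus.

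For a symmetric matrix $S$, put $S[x]:=x^\top Sx$. Inequalities between symmetric matrices, and the word ``increasing'' for such processes, refer to the order of quadratic forms. Vectors in $\R^{n+m}$ are written $z=(x,u)$, and the blocks of matrices are labelled accordingly. Let $\Pi:=(I_n,0)$, so that $\Pi z=x$. Matrices carry the operator norm, and $c$ denotes a constant that may change from line to line.

Let $Y=(Y^x,Y^u)$ be an $n\times(n+m)$ matrix of semimartingales with $Y_0=0$. For an optional symmetric $n\times n$ process $P$ with bounded paths, define the symmetric $(n+m)\times(n+m)$ process
\begin{equation}\label{e:2.1}
\Gamma(P)^{\alpha\beta}_t:=\sum_{i,j=1}^n\int_0^tP^{ij}_s\,d[Y^{i\alpha},Y^{j\beta}]_s .
\end{equation}
The integrand is $P_s$ and not $P_{s-}$, so $\Delta\Gamma(P)=\Delta Y^\top P\Delta Y$. If $P\ge0$, then $\Gamma(P)$ is increasing.

We assume that $Y$ is locally square integrable, that is, $\tr\Gamma(I)$ is locally integrable. Let $A$ be a predictable c\`adl\`ag increasing process with $A_0=0$ such that the drift of $Y$ is $\int b\,dA$ and the compensator of $\Gamma(I)$ is $\int a\,dA$, for some predictable $b=(b_x,b_u)$ and $a$. We call $A$ the \emph{clock}, and ``a.e.'' refers to the measure $\PP(d\omega)dA_t(\omega)$. The cost is given by a predictable symmetric $(n+m)\times(n+m)$ process $R$ and an $\cF_T$-measurable symmetric $n\times n$ matrix $G$. Throughout the paper,
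\begin{equation}\label{e:2.2}
\int_0^T\big(|b_u|^2+|R|\big)\,dA+\sup_{t\le T}|a_{uu}(t)|<\infty\quad\hbox{a.s.}
\end{equation}

\begin{definition}\label{D:2.1}\rm
\begin{enumerate}
\item[(i)] A \emph{control} is a predictable $\R^m$-valued process $u$ with $\int_0^T|u|^2dA<\infty$ a.s. For a stopping time $\tau$ and an $\cF_\tau$-measurable $\xi\in\R^n$, its \emph{state} is the solution of
\begin{equation}\label{e:2.3}
X_t=\xi+\int_\tau^tdY_s\,z_s,\qquad z_s:=(X_{s-},u_s),\quad t\in[\tau,T].
\end{equation}
Controls that agree a.e. on $(\tau,T]$ are identified. We put $\|u\|_\tau^2:=\E_\tau\int_\tau^T|u|^2dA$.

\item[(ii)] The pair $(\xi,u)$ is \emph{admissible} at $\tau$ if
$\E_\tau\big(|G[X_T]|+\int_\tau^T(|R[z]|+|u|^2)\,dA\big)<\infty$ a.s. Its cost is
\[
J_\tau(\xi,u):=\E_\tau\big(G[X_T]+C_{\tau,T}\big),\qquad\hbox{where } C_{\tau,t}:=\int_\tau^tR[z]\,dA.
\]
The control $u$ is \emph{optimal} if $(\xi,u)$ is admissible and $J_\tau(\xi,u)\le J_\tau(\xi,v)$ a.s. for every admissible $(\xi,v)$.

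\item[(iii)] A \emph{feedback} is a predictable $m\times n$ matrix process $\theta$ with $\int_0^T|\theta|^2dA<\infty$ a.s. Its \emph{flow} $\Phi^\tau$ is the solution of
\[
\Phi^\tau_t=I+\int_\tau^tdY^\theta_s\,\Phi^\tau_{s-},\qquad Y^\theta:=Y^x+\int dY^u\,\theta .
\]
It generates the control $u=\theta X_-$, with state $X=\Phi^\tau\xi$.
\end{enumerate}
\end{definition}

By \eqref{e:2.2}, the components of controls and feedbacks are integrable with respect to the entries of $Y^u$. So these linear equations have unique solutions. Moreover, if $\int_0^T|u_k-u|^2dA\to0$ in probability, then $\int dY^u(u_k-u)\to0$ uniformly in probability, and the states converge in the same sense. See \cite[Chapter V, Theorems 7 and 15]{Pr}.

We use two sets of assumptions.

\begin{hypothesis}\label{H:pos}
$G\ge0$, and there is a constant $\delta>0$ such that $R[(x,u)]\ge\delta|u|^2$ for all $(x,u)$.
\end{hypothesis}

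Under Hypothesis \ref{H:pos}, $J_\tau(\xi,u)\in[0,\infty]$ is defined for every control, and it is a.s. finite exactly when $(\xi,u)$ is admissible.

\begin{hypothesis}\label{H:bdd}
$a$, $b$, $R$, $G$ and $\Delta A$ are bounded. For every $\eta>0$ there are finitely many predictable times $0=s_0\le\dots\le s_k=T$ such that the processes $A^i:=\int\1_{(s_i,s_{i+1})}dA$ satisfy
\begin{equation}\label{e:2.4}
\E_\sigma(A^i_T-A^i_{\sigma-})\le\eta\quad\hbox{for every stopping time }\sigma.
\end{equation}
\end{hypothesis}

\begin{remark}\label{R:2.4}\rm
\begin{enumerate}
\item[(i)] A clock for which $a$ and $b$ are bounded always exists: add the variation of the drift of $Y$ to the compensator of $\tr\Gamma(I)$.

\item[(ii)] Every bounded clock satisfies \eqref{e:2.4}, with $s_i=\inf\{t:A_t\ge i\eta\}\wedge T$. In particular, Hypothesis \ref{H:bdd} holds in the classical models with bounded coefficients and $A_t=t$. An unbounded example appears in Section \ref{S:7}. Slicing conditions of this type, and their use in the next lemma, are standard; see \cite{Em,DT}.

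\item[(iii)] The case $R\ge0$, $R_{uu}\ge\delta I$ reduces to Hypothesis \ref{H:pos} by taking $u+R_{uu}^{-1}R_{ux}X_-$ as the control.
\end{enumerate}
\end{remark}

\begin{lemma}\label{L:2.5}
Under Hypothesis \ref{H:bdd}, there is a constant $c$ such that for all $\tau$, $\xi$ and $u$,
\[
\E_\tau\Big(\sup_{\tau\le t\le T}|X_t|^2+\int_\tau^T|X_-|^2dA\Big)\le c\big(|\xi|^2+\|u\|_\tau^2\big).
\]
\end{lemma}

\pf We may multiply $(\xi,u)$ by the indicator of a set in $\cF_\tau$. So it suffices to bound the unconditional expectation by $ce$, where $e:=\E(|\xi|^2+\|u\|^2_\tau)<\infty$. Set $X=0$ before $\tau$ and $z=0$ on $[0,\tau]$. Let $\eta\le1$. For an adapted c\`adl\`ag increasing $F\ge0$ and a predictable $f\ge0$,
\begin{equation}\label{e:2.5}
\E\int_0^TF\,dA^i\le\eta\,\E F_T,\qquad \E\Big(\int_0^Tf\,dA^i\Big)^2\le4\eta\,\E\int_0^Tf^2dA^i.
\end{equation}
The first bound follows by applying \eqref{e:2.4} at the passage times of $F$ and integrating over the levels. For the second, take $F=\int f\,dA^i$, which we may assume bounded by truncation and stopping. Then use $F_T^2\le2\int Ff\,dA^i$, the Cauchy--Schwarz inequality and the first bound for $F^2$.

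Suppose that $\E|X_{s_i}|^2\le ce$, which is true for $i=0$. For $l>0$ put
\[
U:=\int\1_{(s_i,s_{i+1})}dY\,z,\qquad\sigma:=\inf\{t:|X_t|\ge l\}\wedge T,\qquad w:=\E\int_0^\sigma|X_-|^2dA^i\le l^2 .
\]
By Doob's inequality and \eqref{e:2.5}, $\E\sup_{t\le\sigma}|U_t|^2\le c_0(w+e)$, where $c_0$ does not depend on $\eta$ or $l$. On $[s_i,s_{i+1})$ we have $|X_t|\le|X_{s_i}|+|\xi|\1_{\{t\ge\tau\}}+|U_t|$. Hence \eqref{e:2.5} gives
\[
w\le3\eta\big(\E|X_{s_i}|^2+e+c_0(w+e)\big).
\]
Choose $\eta$ with $3\eta c_0\le1/2$ and let $l\to\infty$. This proves the required bound on $[s_i,s_{i+1})$. At $s=s_{i+1}$, the boundedness of $a$ and $\Delta A$ gives
\[
\E\big(|\Delta Y_sz_s|^2+|X_{s-}|^2\Delta A_s\big)=\E\big((a_s[z_s]+|X_{s-}|^2)\Delta A_s\big)\le c(\E|X_{s-}|^2+e)\le ce .
\]
The lemma follows by induction on $i$. \qed

Thus under Hypothesis \ref{H:bdd}, $(\xi,u)$ is admissible exactly when $\|u\|_\tau<\infty$ a.s. In this setting the cost is called \emph{uniformly convex} if there is $\delta>0$ such that
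\begin{equation}\label{e:2.6}
\E J_0(0,u)\ge\delta\,\E\int_0^T|u|^2dA\quad\hbox{whenever the right side is finite.}
\end{equation}

\section{The Riccati equation}\label{S:3}

We begin with a class of processes for which the generator of the equation makes sense.

\begin{definition}\label{D:3.1}\rm
A \emph{majorant} is an optional symmetric $n\times n$ process $\bar P\ge0$ such that $\sup_{s\le t}|\bar P_s|$ and $\tr\Gamma(\bar P)_t$ are locally integrable. Denote by $\cP$ the set of symmetric $n\times n$ semimartingales $P$ with $-\bar P\le P\le\bar P$ for some majorant $\bar P$.
\end{definition}

Positive multiples of $I$ are majorants, so $\cP$ contains all bounded symmetric semimartingales. Let $P\in\cP$. It is special, and we write $P=P_0+D+N$, where $D$ is the drift and $N$ is a local martingale. By polarization, $2|x^\top Py|\le\bar P[x]+\bar P[y]$. Hence
\[
|\Delta P\Delta Y|+|\Delta\Gamma(P)|\le|P_-||\Delta Y|+c\big(|\bar P|+\tr\Delta\Gamma(\bar P)\big).
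\]
So $\Gamma(P)$ and the matrix $[P,Y]$, with entries $\sum_j[P^{ij},Y^{j\alpha}]$, have locally integrable variation. A predictable set that is null for $A$ is null for $\tr\Gamma(I)$, and by the Kunita--Watanabe inequality it is null for these two processes. Therefore the compensators of $[P,Y]$ and $\Gamma(P)$ have the form $\int\lambda\,dA$ and $\int\gamma\,dA$, with predictable $\lambda=\lambda(P)$ and $\gamma=\gamma(P)$. Define
\begin{align}
H&:=R+\Pi^\top(P_-b+\lambda)+(P_-b+\lambda)^\top\Pi+\gamma,\label{e:3.1}\\
\Sigma&:=\Pi^\top D\,\Pi+\int H\,dA.\label{e:3.2}
\end{align}
Both are affine functions of $P$, and $H_{uu}=R_{uu}+\gamma_{uu}$.

\begin{lemma}\label{L:3.2}
Let $P\in\cP$, let $\tau\le\sigma$ be stopping times, and let $X$ solve \eqref{e:2.3} with $\int_\tau^T|R[z]|\,dA<\infty$ a.s. Define
\[
\Lambda_t:=P_{t\wedge\sigma}[X_{t\wedge\sigma}]+C_{\tau,t\wedge\sigma}-P_\tau[\xi]\quad\hbox{for }t\ge\tau,\qquad\Lambda_t:=0\quad\hbox{for }t<\tau.
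\]
If $\Lambda$ is special, then its drift is $\int\1_{(\tau,\sigma]}\,z^\top d\Sigma\,z$.
\end{lemma}

\pf Integrate by parts, first in $X^iX^j$ and then in $P^{ij}X^iX^j$. This gives
\[
d(P[X])=X_-^\top dP\,X_-+2X_-^\top\big(P_-dX+d[P,X]\big)+\sum_{i,j}(P^{ij}_-+\Delta P^{ij})\,d[X^i,X^j]=z^\top d\Xi\,z,
\]
where $\Xi:=\Pi^\top P\Pi+\Pi^\top U+U^\top\Pi+\Gamma(P)$ and $U:=\int P_-dY+[P,Y]$. The semimartingale $\Xi+\int R\,dA$ is special with drift $\Sigma$. So for each $k$, the drift of $\int\1_{\{|z|\le k\}}d\Lambda$ is $\int\1_{(\tau,\sigma]}\1_{\{|z|\le k\}}z^\top d\Sigma\,z$. If $\Lambda$ is special, this is also the integral of $\1_{\{|z|\le k\}}$ against the drift of $\Lambda$. Let $k\to\infty$. \qed

When $H_{uu}$ is invertible, put
\[
\Theta:=-H_{uu}^{-1}H_{ux},\qquad\cS(H):=H_{xx}-H_{xu}H_{uu}^{-1}H_{ux}=H_{xx}-\Theta^\top H_{uu}\Theta .
\]
Completing the square gives
\begin{equation}\label{e:3.3}
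H[(x,u)]=\cS(H)[x]+H_{uu}[u-\Theta x].
\end{equation}

\begin{definition}\label{D:3.3}\rm
Let $P\in\cP$.
\begin{enumerate}
\item[(i)] $P$ is a \emph{solution} of the Riccati equation if $H_{uu}\ge\eps I$ a.e. for some constant $\eps>0$, $\int_0^T|\cS(H)|\,dA<\infty$ a.s., and
\begin{equation}\label{e:Ric}
dP_t=-\big(H_{xx}-H_{xu}H_{uu}^{-1}H_{ux}\big)_t\,dA_t+dN_t,\qquad P_T=G.
\end{equation}
\item[(ii)] $P$ is a \emph{subsolution} if $P_T\le G$ and $\Sigma$ is increasing. It is \emph{strict} if $\Sigma-\eps\diag(0,I_m)A$ is increasing for some constant $\eps>0$.
\end{enumerate}
\end{definition}

For a solution, $\Theta^\top H_{uu}\Theta=H_{xx}-\cS(H)$ is a.s. integrable with respect to $A$. So $\Theta$ is a feedback, and by \eqref{e:3.3},
\begin{equation}\label{e:3.5}
z^\top d\Sigma\,z=H_{uu}[u-\Theta x]\,dA\quad\hbox{for }z=(x,u).
\end{equation}
In particular, every solution is a subsolution.

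\begin{remark}\label{R:3.4}\rm
\begin{enumerate}
\item[(i)] Suppose that the filtration is generated by a Brownian motion $W$ and a compensated Poisson random measure $\tilde\mu$ with intensity $dt\,\nu(de)$. Let $A_t=t$, and write $dY=b\,dt+\sigma\,dW+\int j(e)\tilde\mu(dt,de)$ and $dN=Z\,dW+\int U(e)\tilde\mu(dt,de)$. Then
\[
\lambda=Z\sigma+\int Uj\,d\nu,\qquad\gamma=\sigma^\top P_-\sigma+\int j^\top(P_-+U)j\,d\nu .
\]
So \eqref{e:Ric} is the equation of \cite{ZDM}, and for $\nu=0$ it is that of \cite{T1,T2,SXY}.

\item[(ii)] In discrete time, $A_t=\lfloor t\rfloor$ and $X_k=F_kz_k$ with $F_k=\Pi+\Delta Y_k$. Then \eqref{e:Ric} is the recursion $P_{k-1}=\cS\big(R_k+\E_{k-1}(F_k^\top P_kF_k)\big)$.
\end{enumerate}
\end{remark}

A jump can make the flow of a feedback singular. The next lemma replaces invertibility. It is essential that \eqref{e:3.6} includes the right end point of each interval.

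\begin{lemma}\label{L:3.5}
Let $\theta$ be a feedback and $\{\rho_j\}$ a localizing sequence. Put $\tau_0:=0$ and
\[
\tau_{j+1}:=\rho_{j+1}\wedge\inf\{t>\tau_j:|\Phi^{\tau_j}_t-I|\ge1/2\}.
\]
Then almost surely $\tau_j=T$ for all large $j$, and
\begin{equation}\label{e:3.6}
|\Phi^{\tau_j}_{t-}-I|\le1/2\quad\hbox{for }t\in(\tau_j,\tau_{j+1}].
\end{equation}
\end{lemma}

\pf The bound \eqref{e:3.6} holds by definition. So $F:=\sum_j\1_{(\tau_j,\tau_{j+1}]}\Phi^{\tau_j}_-$ is bounded and predictable, and $U:=\int dY^\theta F$ is c\`adl\`ag. Since $\{\tau_j\}$ is increasing, $U_{\tau_j}$ converges, and
\[
\Phi^{\tau_j}_{\tau_{j+1}}-I=U_{\tau_{j+1}}-U_{\tau_j}\to0\quad\hbox{a.s.}
\]
If $\tau_{j+1}<\rho_{j+1}$, the left side has norm at least $1/2$ by right continuity. Hence $\tau_{j+1}=\rho_{j+1}=T$ for all large $j$. \qed

\section{Value process}\label{S:4}

In this section we work in one of the following two cases.

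\medskip
\noindent{\bf Case 1.} Hypothesis \ref{H:pos} holds, and there is a majorant $\bar P$ such that
\begin{equation}\label{e:4.1}
\essinf_uJ_\tau(x,u)\le\bar P_\tau[x]\quad\hbox{a.s., for all stopping times $\tau$ and all }x\in\R^n.
\end{equation}

\noindent{\bf Case 2.} Hypothesis \ref{H:bdd} and \eqref{e:2.6} hold. In this case $\bar P$ denotes a sufficiently large constant multiple of $I$.

\begin{lemma}\label{L:4.1}
For every stopping time $\tau$ and every $\cF_\tau$-measurable $\xi$ there is a unique optimal control $u^{\tau,\xi}$, and $u^{\tau,\xi}=\sum_i\xi_iu^{\tau,e_i}$, where $\{e_i\}$ is the standard basis. Its cost is $V_\tau[\xi]$ for an $\cF_\tau$-measurable symmetric matrix $V_\tau$. Moreover,
\begin{equation}\label{e:4.2}
-\bar P_\tau\le V_\tau\le\bar P_\tau,\qquad V_T=G,\qquad V_\sigma=V_\tau\ \hbox{ a.s. on }\{\sigma=\tau\}.
\end{equation}
In Case 2, $\|u^{\tau,\xi}\|_\tau\le c|\xi|$.
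\end{lemma}

\pf The admissible pairs are closed under linear combinations with $\cF_\tau$-measurable coefficients, and under pasting along countable $\cF_\tau$-measurable partitions. On these pairs $J_\tau$ is a quadratic form. Denote its bilinear form by $\langle\cdot,\cdot\rangle_\tau$. For every admissible $(0,v)$,
\begin{equation}\label{e:4.3}
J_\tau(0,v)\ge\delta\|v\|_\tau^2.
\end{equation}
In Case 1 this is clear. In Case 2, apply \eqref{e:2.6} to $\1_B\1_{(\tau,T]}v$ for sets $B\in\cF_\tau$ on which $\|v\|_\tau$ is bounded. In Case 2, Lemma \ref{L:2.5} and \eqref{e:4.3} also give
\begin{equation}\label{e:4.4}
J_\tau(x,0)\le c|x|^2,\qquad J_\tau(x,u)\ge\delta\|u\|_\tau^2-c|x|\,\|u\|_\tau-c|x|^2.
\end{equation}

Fix $x\in\R^n$. In both cases $w:=\essinf_uJ_\tau(x,u)$ is a.s. finite. By pasting we find admissible $(x,u_k)$ with $J_\tau(x,u_k)\le w+1/k$. The parallelogram law and \eqref{e:4.3} yield
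\[
\frac\delta2\|u_k-u_l\|_\tau^2\le J_\tau(x,u_k)+J_\tau(x,u_l)-2J_\tau\Big(x,\frac{u_k+u_l}2\Big)\le\frac1k+\frac1l.
\]
Hence there is a control $u$ with $\E\|u_k-u\|^2_\tau\to0$. Along a subsequence, $\|u_k-u\|_\tau\to0$ a.s., $u_k\to u$ a.e., and the states converge uniformly a.s. So $J_\tau(x,u)\le w$, by Fatou's lemma in Case 1 and by Lemma \ref{L:2.5} in Case 2. Thus $u$ is optimal.

By \eqref{e:4.3}, an admissible $(\xi,u)$ is optimal if and only if $\langle(\xi,u),(0,v)\rangle_\tau=0$ for every admissible $(0,v)$, and at most one $u$ has this property. The condition is linear in $(\xi,u)$. So $\sum_i\xi_iu^{\tau,e_i}$ is the optimal control for $\xi$, and we may take for $V_\tau$ the Gram matrix of the pairs $(e_i,u^{\tau,e_i})$. The bounds follow from \eqref{e:4.1} and \eqref{e:4.4}. Finally, on $\{\sigma=\tau\}\in\cF_\sigma\cap\cF_\tau$ the problems started at $\sigma$ and at $\tau$ have the same states and the same conditional expectations, hence the same value. \qed

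\begin{lemma}\label{L:4.2}
Let $\tau\le\sigma$ be stopping times, and let $X$ solve \eqref{e:2.3}.
\begin{enumerate}
\item[\rm(i)] If $\E_\tau\big(|V_\sigma[X_\sigma]|+\int_\tau^\sigma(|R[z]|+|u|^2)\,dA\big)<\infty$ a.s., then $V_\tau[\xi]\le\E_\tau(V_\sigma[X_\sigma]+C_{\tau,\sigma})$.
\item[\rm(ii)] If $u=u^{\tau,\xi}$, then
\begin{equation}\label{e:4.5}
V_\sigma[X_\sigma]+C_{\tau,\sigma}=\E_\sigma\big(G[X_T]+C_{\tau,T}\big).
\end{equation}
\item[\rm(iii)] If stopping times $\sigma_k$ decrease to $\tau$, then $V_{\sigma_k}\to V_\tau$ a.s.
\end{enumerate}
\end{lemma}

\pf (i) Use $u$ on $(\tau,\sigma]$ and $u^{\sigma,X_\sigma}$ on $(\sigma,T]$. The resulting pair is admissible at $\tau$. In Case 1 this follows from the tower property, and in Case 2 from Lemmas \ref{L:2.5} and \ref{L:4.1}. Its cost is the right side of the asserted inequality.

(ii) The pair $(X_\sigma,u)$ is admissible at $\sigma$, so ``$\le$'' holds in \eqref{e:4.5}. The assumption of (i) is satisfied, by this inequality in Case 1 and by Lemma \ref{L:2.5} in Case 2. So the left side of \eqref{e:4.5} has conditional expectation at least $V_\tau[\xi]$ given $\cF_\tau$, while that of the right side equals $V_\tau[\xi]$. The two sides therefore agree.

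(iii) Let $\Psi$ be the matrix whose columns are the optimal states started from $e_1,\dots,e_n$ at time $\tau$. By \eqref{e:4.5}, backward martingale convergence and the right continuity of the filtration, $\Psi_{\sigma_k}^\top V_{\sigma_k}\Psi_{\sigma_k}\to V_\tau$ a.s. It remains to note that $\Psi_{\sigma_k}\to I$. \qed

\begin{theorem}\label{T:4.3}
There is $P\in\cP$ such that $P_\tau=V_\tau$ a.s. for every stopping time $\tau$. This process, called the value process, is a subsolution.
\end{theorem}

\pf \emph{Step 1: submartingales along constant feedbacks.} Choose a localizing sequence $\{\rho_j\}$ such that
\[
\chi_j:=\sup_{t\le\rho_j}|\bar P_t|+\tr\Gamma(\bar P)_{\rho_j}+\int_0^{\rho_j}(1+|R|)\,dA
\]
is integrable for each $j$. Let $\theta$ be a constant $m\times n$ matrix, and take $\{\tau_j\}$ from Lemma \ref{L:3.5}. Fix $j$ and $x\in\R^n$, and let $X=\Phi^{\tau_j}x$ and $u=\theta X_-$. For a stopping time $\sigma$, put $\hat\sigma:=(\sigma\vee\tau_j)\wedge\tau_{j+1}$ and
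\[
\Lambda(\sigma):=V_{\hat\sigma}[X_{\hat\sigma}]+C_{\tau_j,\hat\sigma}-V_{\tau_j}[x].
\]
This variable is $\cF_{\sigma\vee\tau_j}$-measurable and vanishes on $\{\sigma\le\tau_j\}$, so it is $\cF_\sigma$-measurable. By \eqref{e:4.2}, $\Lambda(\sigma)=\Lambda(\sigma')$ on $\{\sigma=\sigma'\}$. On $(\tau_j,\tau_{j+1}]$ the process $z$ is bounded by \eqref{e:3.6}, and
\begin{equation}\label{e:4.6}
\bar P_t[X_t]\le2|\bar P_t||X_{t-}|^2+2\Delta\Gamma(\bar P)_t[z_t].
\end{equation}
Hence each of the three terms in $\Lambda(\sigma)$ is bounded in absolute value by $c\chi_{j+1}$, and the integrability assumption of Lemma \ref{L:4.2}(i) holds between any two times $\hat\sigma\le\hat\sigma'$. It follows that $\E\Lambda(\sigma)\le\E\Lambda(\sigma')$ for $\sigma\le\sigma'$. Applied to stopping times with two values, this shows that $\{\Lambda(t)\}_{t\in[0,T]}$ is a submartingale.

By Lemma \ref{L:4.2}(iii) and dominated convergence, its mean is right continuous. So it has a c\`adl\`ag modification $\{\Lambda_t\}$. We have $\Lambda_\sigma=\Lambda(\sigma)$ for stopping times with finitely many values. By approximation from above and Lemma \ref{L:4.2}(iii), the same holds for all stopping times.

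\smallskip
\emph{Step 2: construction of $P$.} Take $\theta=0$. By Step 1 and polarization, there is a symmetric semimartingale $S^j$ such that for every stopping time $\sigma$,
\[
S^j_\sigma=(\Phi^{\tau_j}_\sigma)^\top V_\sigma\Phi^{\tau_j}_\sigma\quad\hbox{a.s. on }\{\tau_j\le\sigma\le\tau_{j+1}\}.
\]
The semimartingale $\Psi^j:=I+\1_{[\tau_j,\tau_{j+1})}(\Phi^{\tau_j}-I)$ stays within distance $1/2$ of $I$. By It\^o's formula, its inverse is a semimartingale. Define
\[
P:=G\1_{\{t=T\}}+\sum_{j\ge0}\1_{[\tau_j,\tau_{j+1})}\big((\Psi^j)^{-1}\big)^\top S^j(\Psi^j)^{-1}.
\]
Each term is a semimartingale. The terms with $j\ge k$ vanish before $\tau_k$, and vanish identically on $\{\tau_k=T\}$. Since $\tau_k=T$ eventually, $P$ is a semimartingale \cite[Chapter II, Theorem 6]{Pr}. By construction, $P_\sigma=V_\sigma$ for all $\sigma$. By \eqref{e:4.2} and the optional section theorem, $-\bar P\le P\le\bar P$. Thus $P\in\cP$.

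\smallskip
\emph{Step 3: $\Sigma$ is increasing.} Write $\Sigma=\int h\,d\bar A$, where $\bar A$ is $A$ plus the variation of $D$ and $h$ is predictable and symmetric. Let $\theta$ have rational entries, and use the times $\tau_j$ attached to it in Step 1. The submartingale $\Lambda$ has an increasing drift. So by Lemma \ref{L:3.2},
\[
h\big[(\Phi^{\tau_j}_-x,\ \theta\Phi^{\tau_j}_-x)\big]\ge0\qquad d\PP\,d\bar A\hbox{-a.e. on }(\tau_j,\tau_{j+1}].
\]
This holds simultaneously for all rational $x$, hence for all $x$. The matrices $\Phi^{\tau_j}_-$ are invertible by \eqref{e:3.6}, and the intervals cover $(0,T]$. Therefore, outside one null set, $h[(y,\theta y)]\ge0$ for all $y\in\R^n$ and all rational $\theta$. These vectors are dense in $\R^{n+m}$, so $h\ge0$. \qed

\section{Solvability of the Riccati equation}\label{S:5}

We now turn the inequality of Theorem \ref{T:4.3} into an equality.

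\begin{prop}\label{P:5.1}
In Case 1 and in Case 2, the value process $P$ is a solution of \eqref{e:Ric}, with $H_{uu}\ge\delta I$ a.e. For every $\tau$ and $\xi$, the optimal control is the one generated by the feedback $\Theta=-H_{uu}^{-1}H_{ux}$.
\end{prop}

\pf \emph{Step 1: $H_{uu}\ge\delta I$.} In Case 1 we have $P\ge0$, so $\gamma\ge0$ and $H_{uu}\ge R_{uu}\ge\delta I$. In Case 2, let $\eps\in(0,\delta)$ and replace $R$ by $R-\eps\diag(0,I_m)$. The new problem is again in Case 2, and its value process satisfies $P^\eps\le P$. By Theorem \ref{T:4.3} for the new problem, $R_{uu}-\eps I+\gamma_{uu}(P^\eps)\ge0$ a.e. Since $\Gamma(P-P^\eps)$ is increasing, $\gamma(P)\ge\gamma(P^\eps)$. So $H_{uu}\ge\eps I$, and we let $\eps\uparrow\delta$.

\smallskip
\emph{Step 2: $\Theta$ is a feedback.} Write $D=\int\beta\,dA+D^s$, where $\beta$ is predictable and $D^s$ is carried by a predictable set that is null for $A$. Since $\Sigma$ is increasing, $D^s$ is increasing and $H+\Pi^\top\beta\Pi\ge0$ a.e. Evaluating the latter form at $(x,\Theta x)$ gives $\beta+\cS(H)\ge0$. Consequently
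\begin{equation}\label{e:5.1}
\delta\,\Theta^\top\Theta\le\Theta^\top H_{uu}\Theta\le\beta+H_{xx}\quad\hbox{a.e.}
\end{equation}
The right side is a.s. integrable with respect to $A$. Thus $\Theta$ is a feedback, $\cS(H)$ is a.s. integrable, and
\[
K:=D+\int\cS(H)\,dA
\]
is an increasing predictable process. By \eqref{e:3.3},
\begin{equation}\label{e:5.2}
z^\top d\Sigma\,z=x^\top dK\,x+H_{uu}[u-\Theta x]\,dA\quad\hbox{for }z=(x,u).
\end{equation}

\smallskip
\emph{Step 3: $K=0$.} Let $u=u^{\tau,\xi}$, with state $X$. By \eqref{e:4.5}, the process $\Lambda$ of Lemma \ref{L:3.2} with $\sigma=T$ is a local martingale. So its drift is zero. Both terms on the right of \eqref{e:5.2} are non-negative, and therefore
\begin{equation}\label{e:5.3}
u=\Theta X_-\quad\hbox{a.e. on }(\tau,T],\qquad\int_\tau^TX_-^\top dK\,X_-=0\quad\hbox{a.s.}
\end{equation}
The first identity shows that $X=\Phi^\tau\xi$, where $\Phi^\tau$ is the flow of $\Theta$. Take the times $\tau_j$ of Lemma \ref{L:3.5} for this feedback, with $\rho_j\equiv T$. Apply \eqref{e:5.3} with $\tau=\tau_j$ and $\xi=e_i$, and sum over $i$. By \eqref{e:3.6}, $\Phi^{\tau_j}_-(\Phi^{\tau_j}_-)^\top\ge I/4$ on $(\tau_j,\tau_{j+1}]$. Hence
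\[
\frac14\tr(K_{\tau_{j+1}}-K_{\tau_j})\le\int_{\tau_j}^{\tau_{j+1}}\tr\big((\Phi^{\tau_j}_-)^\top dK\,\Phi^{\tau_j}_-\big)=0.
\]
Summing over $j$ gives $K=0$, which is \eqref{e:Ric}. \qed

\subsection{Non-negative costs}

\begin{theorem}\label{T:5.2}
Under Hypothesis \ref{H:pos}, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] The Riccati equation \eqref{e:Ric} has a non-negative solution.
\item[\rm(b)] The bound \eqref{e:4.1} holds for some majorant $\bar P$.
\end{enumerate}
If $Y$ is continuous, they are also equivalent to
\begin{enumerate}
\item[\rm(c)] There is a feedback $\theta$ such that $\E J_0(x,\theta X_-)<\infty$ for every $x\in\R^n$.
\end{enumerate}
When these conditions hold, the value process is the minimal non-negative solution, and its feedback generates the unique optimal control from every stopping time and every initial state.
\end{theorem}

\pf Proposition \ref{P:5.1} shows that (b) implies (a) and gives the optimal feedback.

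Suppose that $P\ge0$ is any solution, with feedback $\Theta$. Then $P$ is itself a majorant. Let $u=\Theta X_-$ and $X$ be generated from $(\tau,x)$. The matrix $R+\gamma$ is non-negative and its lower right block is $H_{uu}$, so
\[
\int_\tau^T\big(R[z]+\gamma[z]\big)\,dA\le2\int_\tau^T\big(R_{xx}+\gamma_{xx}+\Theta^\top H_{uu}\Theta\big)[X_-]\,dA<\infty\quad\hbox{a.s.}
\]
Thus $C_{\tau,\cdot}$ is finite, and the increasing process $\int z^\top d\Gamma(P)z$ has the finite compensator $\int\gamma[z]\,dA$. So the latter process is locally integrable. By \eqref{e:4.6} with $\bar P=P$, the process $\Lambda$ of Lemma \ref{L:3.2} is special. By \eqref{e:3.5} its drift is zero. Since $\Lambda\ge-P_\tau[x]$ on $[\tau,T]$, Fatou's lemma gives $\E_\tau\Lambda_T\le0$, that is,
\[
J_\tau(x,\Theta X_-)\le P_\tau[x].
\]
This proves (b) and the minimality of the value process. It also proves (c), because $P_0$ is integrable.

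Finally, suppose that $Y$ is continuous and (c) holds. The flow $\Phi=\Phi^0$ of $\theta$ solves a linear equation with a continuous driver, so it has a continuous inverse. The total cost incurred from $(0,x)$ is $Q[x]$ for an integrable random matrix $Q\ge0$. The state started from $(\tau,x)$ is $\Phi\Phi_\tau^{-1}x$, and costs are non-negative. Hence \eqref{e:4.1} holds with
\[
\bar P_t:=(\Phi_t^{-1})^\top(\E_tQ)\,\Phi_t^{-1}.
\]
The running supremum of a martingale is locally integrable, $\Phi^{-1}$ is locally bounded, and $\Gamma(\bar P)$ is continuous. So $\bar P$ is a majorant. \qed

\begin{remark}\label{R:5.3}\rm
\begin{enumerate}
\item[(i)] Since unbounded data are allowed, tracking problems need no separate linear BSDE. Assume Hypotheses \ref{H:pos} and \ref{H:bdd}, and change the terminal cost to $G[X_T-\zeta]$ with $\zeta\in L^2(\cF_T)$. Add a constant coordinate to the state. By Lemma \ref{L:2.5}, the enlarged problem satisfies \eqref{e:4.1} with $\bar P_t=c\diag(I_n,\E_t|\zeta|^2)$. This is a majorant, because the added row of $Y$ is zero. So the optimal control is an affine function of $X_-$.

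\item[(ii)] Some non-degeneracy is needed. If $dX=u\,dt$, $A_t=t$, $R=0$ and $G=1$, the value is $0$ before $T$ and $1$ at $T$. Its drift is not absolutely continuous with respect to the clock.
\end{enumerate}
\end{remark}

\subsection{Indefinite costs}

A feedback is called \emph{admissible} if it generates an admissible pair from every stopping time and every $x\in\R^n$.

\begin{theorem}\label{T:5.4}
Under Hypothesis \ref{H:bdd}, the cost is uniformly convex if and only if there is a bounded strict subsolution. In that case the value process $P$ has the following properties.
\begin{enumerate}
\item[\rm(i)] It is a bounded solution of \eqref{e:Ric}, and its martingale part $N$ is square integrable.
\item[\rm(ii)] It dominates every bounded subsolution, and hence every bounded solution.
\item[\rm(iii)] It is the only bounded solution whose feedback is admissible. This feedback generates the unique optimal control from every stopping time and every initial state.
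\end{enumerate}
\end{theorem}

\pf Let $P'$ be a bounded subsolution, let $\Sigma'$ be the process \eqref{e:3.2} for $P'$, and let $(x,u)$ be admissible at $\tau$. By Lemma \ref{L:2.5}, the process $\Lambda$ of Lemma \ref{L:3.2} satisfies $\E_\tau\sup_t|\Lambda_t|<\infty$. So it is special. Localization, dominated convergence and monotone convergence give
\begin{equation}\label{e:5.4}
J_\tau(x,u)=P'_\tau[x]+\E_\tau\Big((G-P'_T)[X_T]+\int_\tau^Tz^\top d\Sigma'z\Big).
\end{equation}
If $P'$ is strict, \eqref{e:5.4} with $\tau=0$ and $x=0$ gives uniform convexity. Conversely, if \eqref{e:2.6} holds, the process $P^\eps$ from the proof of Proposition \ref{P:5.1} is a bounded strict subsolution of the original problem.

Assume \eqref{e:2.6}. By \eqref{e:5.4}, $P'\le P$, which is (ii). If $P'$ is a solution with an admissible feedback, then \eqref{e:5.4} and \eqref{e:3.5} show that this feedback has cost $P'_\tau[x]$. So $P\le P'$. Together with Proposition \ref{P:5.1}, this proves (iii) and the first part of (i).

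It remains to estimate $N$. Since $P$ is bounded, $N$ and the variation of $D$ are locally bounded. Let $\rho$ be a stopping time up to which both are bounded, and put $v:=\E\sum_{i,j}[P^{ij},P^{ij}]_\rho<\infty$. Hypothesis \ref{H:bdd} implies that $A_T$ and $\tr\Gamma(I)_T$ are integrable. By the Kunita--Watanabe inequality, $\E\int_0^\rho|\lambda|\,dA\le c\sqrt v$. The other terms in \eqref{e:3.1} are bounded, so
\[
\E\int_0^\rho|H_{xx}|\,dA\le c(1+\sqrt v).
\]
The process $D+\int H_{xx}\,dA$ is increasing, and $|\E D_\rho|=|\E(P_\rho-P_0)|\le c$. Hence the expected variation of $D$ on $[0,\rho]$ is at most $c(1+\sqrt v)$. It\^o's formula for $\tr(P^2)$ now gives $v\le c(1+\sqrt v)$. So $v\le c$ uniformly in $\rho$, and $\E\tr(N_\rho^2)\le v\le c$. \qed

Hypotheses \ref{H:pos} and \ref{H:bdd} together imply \eqref{e:2.6}. The value process is then both the minimal non-negative solution and the maximal bounded solution. This gives existence and uniqueness under the classical sign conditions.

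\begin{corollary}\label{C:5.5}
Under Hypotheses \ref{H:pos} and \ref{H:bdd}, the Riccati equation \eqref{e:Ric} has exactly one bounded non-negative solution $P$. Its martingale part is square integrable. The optimal cost from $(\tau,\xi)$ is $P_\tau[\xi]$, and the optimal control is $u=-H_{uu}^{-1}H_{ux}X_-$.
\end{corollary}

\section{An example of non-uniqueness}\label{S:6}

Let $n=m=1$ and $A_t=t$, and let the filtration be generated by a Brownian motion $W$. Put $\beta_t:=\int_0^t(T-s)^{-1/2}dW_s$ for $t<T$, and let $\zeta$ be the exit time of $\beta$ from $(-8,1)$. Then $\zeta<T$ a.s. Consider
\begin{equation}\label{e:6.1}
dX_t=u_t\,dW_t,\qquad J_0(x,u)=\E\Big(GX_T^2+\int_0^Tr_tu_t^2\,dt\Big),
\end{equation}
where
\[
r_t:=-2\cdot\1_{\{t\le\zeta,\ \beta_t>0\}},\qquad G:=\1_{\{\beta_\zeta=-8\}}+10\cdot\1_{\{\beta_\zeta=1\}}.
\]
Hypothesis \ref{H:bdd} holds, and \eqref{e:Ric} reads
\begin{equation}\label{e:6.2}
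dP_t=\frac{Z_t^2}{r_t+P_t}\,dt+Z_t\,dW_t,\qquad P_T=G.
\end{equation}

\begin{theorem}\label{T:6.1}
The cost in \eqref{e:6.1} is uniformly convex. For each $y\in\{5/2,4\}$, equation \eqref{e:6.2} has a solution with
\[
P_0=y,\qquad 1\le P\le10,\qquad r+P\ge1/2,\qquad\E\int_0^TZ_t^2\,dt<\infty.
\]
\end{theorem}

\pf Let $q_y$ be affine on $[-8,0]$ and on $(0,1]$, with
\[
q_y(-8)=1,\qquad q_y(0)=\frac1y,\qquad q_y(0+)=\frac1{y-2},\qquad q_y(1)=\frac18 .
\]
Put $p_y:=1/q_y+2\cdot\1_{(0,1]}$. This function is continuous and increasing, with $p_y(-8)=1$, $p_y(0)=y$ and $p_y(1)=10$. Away from $0$ we have $p_y'=-q_y'/q_y^2$ and $\frac12p_y''=q_y(p_y')^2$. At $0$,
\[
p_y'(0-)=\frac{y(y-1)}8,\qquad p_y'(0+)=\frac{(y-2)(10-y)}8,
\]
and these agree for $y=5/2$ and for $y=4$. So $p_y'$ is Lipschitz. By It\^o's formula,
\[
P^y_t:=p_y(\beta_{t\wedge\zeta}),\qquad Z^y_t:=p_y'(\beta_t)(T-t)^{-1/2}\1_{\{t\le\zeta\}}
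\]
solve \eqref{e:6.2}. Up to time $\zeta$ we have $r+P^y=1/q_y(\beta)\ge1/2$, and afterwards $r+P^y=G\ge1$. Also $\E\int_0^T(Z^y_t)^2dt\le c\,\E\beta_\zeta^2<\infty$.

To prove uniform convexity, we show that $\frac12(P^{5/2}+P^4)$ is a strict subsolution. The feedback of $P^y$ is
\[
\Theta^y_t=g_y(\beta_t)(T-t)^{-1/2}\1_{\{t\le\zeta\}},\qquad g_y:=q_y'/q_y.
\]
Since $\Sigma$ is affine in $P$, \eqref{e:3.5} shows that the average satisfies
\begin{equation}\label{e:6.3}
z^\top d\Sigma\,z\ge\frac14\big((u-\Theta^{5/2}x)^2+(u-\Theta^4x)^2\big)\,dt.
\end{equation}
On each of the two intervals, $q_4$ and $q_{5/2}$ are positive affine functions with different slopes that agree at the outer end point. So $q_4'q_{5/2}-q_{5/2}'q_4$ is a non-zero constant there. Thus $g_4$ and $g_{5/2}$ are bounded, and $|g_4-g_{5/2}|$ is bounded away from zero. For $t\le\zeta$, with $g_y$ evaluated at $\beta_t$,
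\[
(g_4-g_{5/2})\,u=g_4\,(u-\Theta^{5/2}x)-g_{5/2}\,(u-\Theta^4x).
\]
For $t>\zeta$ both feedbacks vanish. So the right side of \eqref{e:6.3} is at least $\eps u^2dt$ for some $\eps>0$. Theorem \ref{T:5.4} completes the proof. \qed

By Theorem \ref{T:5.4}, the optimal cost from $(0,x)$ is at least $4x^2$. Hence $P^{5/2}$ is a bounded solution that is not the value process, and its feedback is not admissible.

\section{Application to systems driven by sub-diffusions}\label{S:7}

Let $S$ be a strictly increasing subordinator with drift $\kappa\ge0$, and let $L_t:=\inf\{s:S_s>t\}$ be its inverse. Let $W$ be an independent Brownian motion. The sub-diffusion $M_t:=W_{L_t}$ is a continuous martingale with $\langle M\rangle=L$. We use the usual augmentation of the filtration generated either by $M$ alone, or by $M$ and the overshoot $O_t:=S_{L_t}-t$. Consider the system and the cost
\begin{gather*}
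dX_t=b^0_tz_t\,dt+b^1_tz_t\,dL_t+\sigma_tz_t\,dM_t,\\
\E\Big(G[X_T]+\int_0^TR^0_t[z_t]\,dt+\int_0^TR^1_t[z_t]\,dL_t\Big).
\end{gather*}
Here $b^0,b^1,\sigma,R^0,R^1$ are bounded predictable matrix processes, and $G$ is bounded. The clock is $A_t:=t+L_t$. For a pair $(P,Z)$, put
\begin{align*}
H^0&:=R^0+\Pi^\top P_-b^0+(P_-b^0)^\top\Pi,\\
H^1&:=R^1+\Pi^\top(P_-b^1+Z\sigma)+(P_-b^1+Z\sigma)^\top\Pi+\sigma^\top P_-\sigma.
\end{align*}

\begin{theorem}\label{T:7.1}
Suppose that the cost is uniformly convex. Then the value process $P$ is bounded and $P_T=G$. There are a predictable $Z$ with $\E\int_0^T|Z|^2dL<\infty$ and a square integrable martingale $N^\perp$ orthogonal to $M$ such that
\begin{align}
dP&=-\cS(H^0)\,dt-\cS(H^1)\,dL+Z\,dM+dN^\perp&&\hbox{if }\kappa=0,\label{e:7.1}\\
dP&=-\cS\big(H^0+\kappa^{-1}\1_{\{O_t=0\}}H^1\big)\,dt+Z\,dM+dN^\perp&&\hbox{if }\kappa>0.\label{e:7.2}
\end{align}
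The optimal control is $u=-H_{uu}^{-1}H_{ux}X$, where $H\,dA=H^0dt+H^1dL$. If $G\ge0$ and $R^i[(x,u)]\ge\delta|u|^2$ for $i=0,1$ and some $\delta>0$, then the cost is uniformly convex and $P$ is the only bounded non-negative solution.
\end{theorem}

\pf Let $\ell:=dL/dA\in[0,1]$ be a predictable density. The data $b=(1-\ell)b^0+\ell b^1$, $a=\ell\sigma^\top\sigma$ and $R=(1-\ell)R^0+\ell R^1$ are bounded.

We check \eqref{e:2.4}. After time $t$, the process $L$ is constant for the duration $O_t$ and then starts afresh. More precisely, in the larger filtration the conditional law of $L_{t+h}-L_t$ given $\cF_t$ is the law of $L_{(h-o)^+}$ with $o=O_t$; see \cite[Theorem 3.1 and its proof]{ZC}. So in both filtrations
\[
\E_t(A_{t+h}-A_t)\le h+\E L_h .
\]
The right side tends to $0$ as $h\downarrow0$. Let $\{s_i\}$ be a deterministic partition of mesh at most $h$. The right continuous supermartingale $\E_t(A^i_T-A^i_t)$ is bounded by $h+\E L_h$ at each fixed time, hence at all stopping times. Since $A$ is continuous, Hypothesis \ref{H:bdd} holds. So Theorem \ref{T:5.4} and Corollary \ref{C:5.5} apply.

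Write $N=\int Z\,dM+N^\perp$ by the Kunita--Watanabe decomposition. As $Y$ is continuous, $[P,Y]=\int Z\sigma\,dL$ and $\Gamma(P)=\int\sigma^\top P_-\sigma\,dL$. Therefore $H=(1-\ell)H^0+\ell H^1$. If $\kappa=0$, then $dL$ is carried by the closed range of $S$, which has Lebesgue measure zero \cite[Chapter 1]{Be}. So $\ell\in\{0,1\}$ a.e., and \eqref{e:Ric} becomes \eqref{e:7.1}. If $\kappa>0$, then $dL_t=\kappa^{-1}\1_{\{O_t=0\}}dt$ by \cite[Proposition 3.2]{ZC}. Since $\cS$ is homogeneous of degree one, \eqref{e:Ric} becomes \eqref{e:7.2}. \qed

\begin{remark}\label{R:7.2}\rm
\begin{enumerate}
\item[(i)] While the sub-diffusion is at rest, the optimal control has the form known from deterministic LQ theory, $u=-(R^0_{uu})^{-1}\big(R^0_{ux}+(b^0_u)^\top P_-\big)X$. The process $Z$ enters only when $L$ increases.

\item[(ii)] The martingale $N^\perp$ cannot be omitted when $S$ has jumps. Take $n=1$, $b^0=b^1=\sigma=0$, $R^0=R^1=\diag(0,I_m)$ and $G=e^{-L_T}$. Then $P_t=\E_tG$ is a non-constant martingale. Given $S$, square integrable stochastic integrals against $M$ have mean zero, so they are orthogonal to $G$. Hence $Z=0$ and $N^\perp=P-P_0$. The same example shows that the representation stated in \cite[Theorem 4.1]{ZC}, which is not used here, requires an orthogonal term.
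\end{enumerate}
\end{remark}

\end{document}
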